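\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Div}{div}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\smallskip\noindent}

\title{Systems of conservation laws with conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove well-posedness by noise for systems of conservation laws in any space dimension. The noise is a white in time perturbation of the flux, of the kind used by Gess and Smith for the continuity equation. For symmetric systems, a smooth, entropy preserving noise of arbitrarily small intensity yields a unique global weak solution for every square integrable datum, and this solution is the vanishing viscosity limit. If the noise flux is allowed to be merely $C^1$, symmetry is not needed. We then obtain global existence and pathwise uniqueness for every system with Lipschitz flux, for the continuity equation with any bounded adapted velocity, and for the barotropic Euler equations of gas dynamics. The proofs rest on a monotonicity property of the noise in $H^{-1}$.
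\end{abstract}

\tableofcontents

\section{Introduction}
A system of conservation laws is a Cauchy problem of the form
\begin{equation}\label{eq:det}
\partial_tU+\Div F(U)=0\quad\text{on}\quad[0,T]\times\T^d,\qquad U|_{t=0}=U_0,
\end{equation}
where $U(t,x)\in\R^n$ and $\Div F(U)=\sum_{j=1}^d\partial_jF^j(U)$. The basic example couples the continuity equation to the balance of momentum,
\begin{equation}\label{eq:euler}
\partial_t\rho+\Div m=0,\qquad \partial_tm+\Div\Big(\frac{m\otimes m}{\rho}\Big)+\nabla P(\rho)=0 .
\end{equation}
Problem \eqref{eq:det} is well-posed for $n=1$ \cite{Kru}, and for strictly hyperbolic systems in one dimension with data of small variation \cite{BB}. For $n,d\geq2$ there is no such theory. Estimates in $BV$ fail \cite{Rau}. Global existence of entropy solutions for general data and convergence of the vanishing viscosity method are classical open problems. Uniqueness of entropy solutions is false for \eqref{eq:euler} \cite{DLS}, even from Lipschitz data \cite{CDK}.

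These difficulties are already present for \emph{symmetric} systems, those with $F^j=\nabla\phi^j$, for which $|U|^2/2$ is an entropy. Bressan's ill-posed system \cite{Bre}, with flux $F^j(U)=g^j(|U|)U$, is symmetric. So is the Euler system with artificial compressibility,
\begin{equation}\label{eq:ac}
\partial_tu+\Div(u\otimes u)+\nabla\big(\tfrac12|u|^2+q\big)=0,\qquad\partial_tq+\Div u=0,
\end{equation}
for which $\phi^j=u_j(|u|^2/2+q)$. The incompressible flows with time independent speed and pressure constructed in \cite{DLS} give infinitely many bounded entropy solutions of \eqref{eq:ac} with the same datum.

Flandoli/Gubinelli/Priola \cite{FGP} showed that the noise $\nabla U\circ dW$ restores uniqueness for linear transport equations with a rough deterministic drift. They also observed that it cannot help a translation invariant non-linear equation, because the shift $x\to x+W_t$ removes it. Gess/Maurelli \cite{GM} treated scalar conservation laws whose flux is a rough deterministic function of $x$. Gess/Smith \cite{GS}, building on \cite{LPS,GSou}, replaced the linear noise by a non-linear one and studied
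\begin{equation}\label{eq:GS}
d\rho+\Div(\rho u)\,dt+\nabla B(\rho)\circ dW=0 .
\end{equation}
Their motivation came from compressible fluids, where $u$ is coupled to $\rho$. Their theorem concerns a given, deterministic and weakly differentiable $u$, and its proof uses the kinetic formulation, which is a scalar tool.

Much has since been achieved for incompressible fluids. Spatially rough transport noise gives uniqueness for planar active scalars \cite{CM,GLP}. Strong transport noise prevents blow-up in the Navier--Stokes equations with high probability \cite{Agr}, and a noise depending on a Sobolev norm of the solution does so for the Euler equations \cite{Bag}. For hyperbolic systems the picture has stayed close to the deterministic one. With a stochastic force, \eqref{eq:euler} has martingale solutions in one dimension \cite{BV} and remains ill-posed in higher dimensions \cite{BFH}. We are not aware of a global well-posedness theorem for weak solutions of multi-dimensional systems with a stochastic flux.

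In this article we show that the noise in \eqref{eq:GS} produces such a theorem. We consider
\begin{equation}\label{eq:SPDE}
dU+\Div F(U)\,dt+\sigma\sum_{k}\nabla G_k(U)\circ dW_k=\nu\Delta U\,dt,\qquad U|_{t=0}=U_0 .
\end{equation}
The $W_k$ are independent Brownian motions in $\R^d$, and $\nabla G_k(U)\circ dW_k$ stands for $\sum_j\partial_jG_k(U)\circ dW_k^j$. The intensity $\sigma>0$ is arbitrary. Our interest is in $\nu=0$; viscosity is included in order to discuss its vanishing limit. The hypotheses on the noise flux are as follows.

\begin{Hyp}[Conservative corrector]\label{h:cor}
The set $\OO\subset\R^n$ of states is open and convex, and $G=(G_k)$ belongs to $C^1(\OO;\ell^2(\R^n))$. Each Jacobian $G_k'$ is symmetric, and there is $\Psi\in C^1(\OO;\R^n)$ with $\Psi'=\sum_k(G_k')^2$.
\end{Hyp}

The main examples are families of \emph{ridge fluxes} $G_k(U)=B_k(\omega_k\cdot U)\,\omega_k$ with $|\omega_k|=1$. Such a flux applies the noise of \eqref{eq:GS} to the scalar density $\omega_k\cdot U$. The non-linearity of $G$ is measured by its \emph{defect}
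\begin{equation}\label{eq:D}
D(U,V)=(\Psi(U)-\Psi(V))\cdot(U-V)-\sum_k|G_k(U)-G_k(V)|^2 .
\end{equation}

\begin{Hyp}[Non-degeneracy]\label{h:nd}
We have $\OO=\R^n$, and $|G'(U)|\leq C(1+|U|)^{p/2-1}$ for some $p\geq2$. For each $\epsilon>0$ there is $c_\epsilon>0$ such that $D(U,V)\geq c_\epsilon(|U-V|^p-\epsilon)$ for all $U,V$.
\end{Hyp}

\begin{Hyp}[Roughness]\label{h:rough}
There are $\epsilon_i>0$ and $\mu_i\in(0,1]$ with $\mu_i^{d+1}\log(1/\epsilon_i)\to\infty$ such that $D(U,V)\geq\mu_i|U-V|^2-\epsilon_i$ for all $i,U,V$.
\end{Hyp}

Weak solutions are defined in Section \ref{sec:def}. They are distributional solutions on the given probability space, and no entropy condition is imposed. Uniqueness always means pathwise uniqueness. In the statements below, $d,n\geq1$ and $T>0$ are arbitrary.

\begin{Thm}[Symmetric systems]\label{thm:sym}
Let $F^j=\nabla\phi^j$, where each $\phi^j$ is the sum of a polynomial and a Schwartz function on $\R^n$. There is a noise flux $G\in C^\infty(\R^n;\ell^2(\R^n))$ satisfying Hypotheses \ref{h:cor} and \ref{h:nd} such that \eqref{eq:SPDE} has a unique weak solution for all $\sigma>0$, $\nu\geq0$ and $U_0\in L^2_x$. Denote it by $U^\nu$ if $\nu>0$ and by $U$ if $\nu=0$. Then, with $C$ depending only on $F$ and $G$:
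\begin{enumerate}
\item[(i)] If $U_0$ and $\tilde U_0$ have the same mean, then $\E\|U_t-\tilde U_t\|_{-1}\leq e^{Ct/\sigma^2}\|U_0-\tilde U_0\|_{-1}$.
\item[(ii)] As $\nu\to0$, $U^\nu\to U$ in $L^p_{t,x}$ in probability, and $\E\|U^\nu_t-U_t\|_{-1}\leq e^{Ct/\sigma^2}\sqrt{\nu t}\,\|U_0\|_2$.
\item[(iii)] If the polynomial parts have degree at most two, one can take $p=2$. In that case $U$ satisfies the entropy inequality \eqref{eq:entropy}, and $\sup_t\|U_t\|_2\leq\|U_0\|_2$ almost surely.
\end{enumerate}
If the $\phi^j$ are polynomials, then existence, uniqueness, (i) and (ii) hold with finitely many polynomial $G_k$, which depend only on $n$ and the degree.
\end{Thm}

The theorem applies to \eqref{eq:ac} with finitely many quadratic $G_k$. Moreover, on any prescribed bounded set of states, every smooth symmetric flux agrees with one covered by (iii).

If the noise flux is less regular, the system needs no structure at all.

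\begin{Thm}[General systems]\label{thm:lip}
Let $G$ be globally Lipschitz on $\OO=\R^n$ and satisfy Hypotheses \ref{h:cor} and \ref{h:rough}. Let $F=F(\omega,t,x,U)$ be predictable and uniformly Lipschitz in $U$, with $F(\cdot,0)$ bounded. For all $\sigma>0$ and $U_0\in L^2_x$, equation \eqref{eq:SPDE} with $\nu=0$ has a unique weak solution, with $p=2$. It is the limit in probability, in $L^2_{t,x}$, of the viscous solutions.
\end{Thm}

Such $G$ exist for every $n$. For $n=1$ a single flux $B$ suffices, and $B'$ may be any element of a residual set of bounded, uniformly continuous functions (Lemma \ref{lem:rough}). Thus, for a generic $B\in C^1$, equation \eqref{eq:GS} on the torus is well-posed for every bounded predictable velocity $u$, with no assumption on $\nabla u$ or $\Div u$.

The flux of \eqref{eq:euler} is not Lipschitz and is singular at vacuum. To treat it, we add two components which act mainly at extreme states. For an even integer $p$, set $B_0(r)=r^{1-p/2}$ and $B_1(r)=r^{p/2}$. For $k\geq1$ set
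\begin{equation}\label{eq:lac}
B_{2k}(r)+\mathrm{i}B_{2k+1}(r)=\alpha_k2^{-k}e^{\mathrm{i}2^kr},\qquad\alpha_k^2=\frac1{\log(k+1)}-\frac1{\log(k+2)} .
\end{equation}

\begin{Thm}[Gas dynamics]\label{thm:euler}
Let $P\in C^1(0,\infty)$ satisfy $|P(\rho)|+|P'(\rho)|\leq C(\rho+1/\rho)^\theta$ for an integer $\theta\geq4$, and let $p>\max\{36d+60,(d+4)\theta\}$ be even. For all $\sigma>0$ and all data with $\rho_0>0$ and $\rho_0,1/\rho_0,m_0\in L^\infty_x$, the system
\begin{equation}\label{eq:sEuler}
\begin{aligned}
&d\rho+\Div m\,dt+\sigma\sum_{k\geq0}\nabla B_k(\rho)\circ dW_{k,0}=0,\\
&dm_a+\Big[\Div\Big(\frac{m_am}{\rho}\Big)+\partial_aP(\rho)\Big]dt+\sigma\sum_{k\geq1}\nabla B_k(m_a)\circ dW_{k,a}=0,\qquad1\leq a\leq d,
\end{aligned}
\end{equation}
has a unique weak solution such that, almost surely, $\rho>0$ a.e.\ and $\rho,1/\rho,m\in L^p_{t,x}$.
\end{Thm}

These results have a limitation. Theorem \ref{thm:sym} needs a quadratic entropy, which \eqref{eq:euler} does not have. The noise in Theorem \ref{thm:euler} conserves mass and momentum but not the mechanical energy, and as an $\ell^2$-valued map it is only $C^1$. We do not know whether a smooth, energy preserving flux noise makes \eqref{eq:euler} well-posed.

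Let us describe the strategy and its origins. In It\^o form, \eqref{eq:SPDE} contains the corrector $\frac{\sigma^2}2\Delta\Psi(U)$. In $L^2$ this term is cancelled exactly by the quadratic variation of the noise. For the difference of two solutions in $H^{-1}$ the cancellation is incomplete, and the remainder is $-\sigma^2D\leq0$. Hence the equation with $F=0$ is monotone. Next, ridge potentials span a large space of potentials. A symmetric flux can therefore be written as a combination of the $G_k$ and removed by a Cameron--Martin shift of the Brownian motions. For general fluxes we use Hypothesis \ref{h:rough} instead, which makes $D$ so close to quadratic that an Osgood type argument applies.

For $n=1$, the inequality $D\geq0$ is the one behind Tartar's compensated compactness argument \cite{Tar}. The theory of monotone SPDE is due to Pardoux and to Krylov/Rozovskii \cite{KR,LR}. It has been applied to degenerate diffusions with gradient noise; see \cite{EvR,Tur} and the survey \cite{CGT}. The idea of looking for the effect of a conservative noise in a negative Sobolev norm is central to Coghi/Maurelli \cite{CM}. Girsanov's theorem was used to absorb a non-linear term into the noise, and so to prove uniqueness in law, in \cite{BFM,GL}. The link between non-linear flux noise and non-linear diffusion appears, in a scaling limit, in \cite{FLL}.

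\subsection{Notation}
The torus $\T^d=(\R/2\pi\mathbb Z)^d$ carries its normalized measure. We write $\int$ for the integral over $\T^d$, $\langle\cdot,\cdot\rangle$ for the corresponding pairing, $\|\cdot\|_q$ for the norm of $L^q_x$, and $\bar w$ for the mean of $w$. Subscripts indicate variables, so that $L^q_{\omega,t,x}=L^q(\Omega\times[0,T]\times\T^d)$. We set $\K=\nabla(-\Delta)^{-1}$ and $\|w\|_{-1}=\|\K w\|_2$ for $w$ of mean zero. Translations and differences are denoted by $w^z=w(\cdot+z)$ and $\delta_zw=w^z-w$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\|w\|_{-1}\leq\|w\|_2,\qquad\|\delta_zw\|_{-1}=\|\delta_z\K w\|_2\leq|z|\,\|w\|_2 .
\end{equation}
The $W_k$ are Brownian motions on a fixed space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions. The letter $M$ denotes a continuous local martingale starting at zero, which may change from line to line.

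\subsection{Structure of the article}
Section \ref{sec:def} defines solutions and Section \ref{sec:formal} gives the formal estimate. Section \ref{sec:visc} makes this estimate rigorous and solves the viscous problem. Sections \ref{sec:sym}, \ref{sec:gen} and \ref{sec:euler} prove the three theorems in turn. The elementary facts about noise fluxes are collected in the Appendix.

\subsection{Weak solutions}\label{sec:def}
The hypotheses are invariant under $G\to\sigma G$. From now on we absorb $\sigma$ into $G$. For a smooth solution, the covariation of $G_k(U)$ with $W_k^j$ is $-(G_k')^2\partial_jU\,dt$. The It\^o form of \eqref{eq:SPDE} is therefore
\begin{equation}\label{eq:ito}
dU+\Div F(U)\,dt+\sum_k\nabla G_k(U)\cdot dW_k=\Delta\big(\nu U+\tfrac12\Psi(U)\big)dt .
\end{equation}
As is customary, we define solutions through this form. For \eqref{eq:GS}, it is what one obtains by integrating the kinetic formulation of \cite{GS} in the kinetic variable. See also Remark \ref{rem:strat}.

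\begin{Def}\label{def:weak}
Fix $p\geq2$ and let $p'=p/(p-1)$. An adapted process $U$ with continuous paths in $H^{-1}_x$ is a \emph{weak solution} of \eqref{eq:SPDE} if:
\begin{enumerate}
\item Almost surely, $U\in\OO$ a.e., $U\in L^p_{t,x}$, $\Psi(U)\in L^{p'}_{t,x}$ and $F(U),G(U)\in L^2_{t,x}$.
\item For all $\varphi\in C^\infty(\T^d;\R^n)$ and $t\in[0,T]$, almost surely,
\begin{align*}
\langle U_t,\varphi\rangle=\langle U_0,\varphi\rangle&+\int_0^t\Big[\langle F(U),\nabla\varphi\rangle+\big\langle\nu U+\tfrac12\Psi(U),\Delta\varphi\big\rangle\Big]ds\\
&+\sum_{k,j}\int_0^t\langle G_k(U),\partial_j\varphi\rangle\,dW_k^j .
\end{align*}
\end{enumerate}
\end{Def}

In Theorems \ref{thm:sym} and \ref{thm:lip} the first condition reduces to $U\in L^p_{t,x}$. In Theorem \ref{thm:euler} it reduces to the condition stated there.

Let $\eta(U)=|U|^2/2$. If a $C^1$ map $H$ has symmetric Jacobian, there is a function $q_H$ with $q_H(0)=0$ and $\nabla q_H(U)=H'(U)U$. The \emph{entropy inequality} states that for every non-negative $\varphi\in C_c^\infty([0,T)\times\T^d)$, almost surely,
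\begin{equation}\label{eq:entropy}
\begin{aligned}
\int\eta(U_0)\varphi(0)&+\int_0^T\!\!\int\Big[\eta(U)\partial_t\varphi+\sum_jq_{F^j}(U)\partial_j\varphi+\tfrac12q_\Psi(U)\Delta\varphi\Big]dt\\
&+\sum_{k,j}\int_0^T\langle q_{G_k}(U),\partial_j\varphi\rangle\,dW_k^j\geq0 .
\end{aligned}
\end{equation}

\subsection{The formal a priori estimate}\label{sec:formal}
Take $\nu=0$ and suppose that all solutions are smooth.

\step{Step 1: The balance in $L^2$}
In $d\|U\|_2^2$, the corrector contributes $-\sum_j\langle\Psi'\partial_jU,\partial_jU\rangle$ and the quadratic variation contributes $\sum_{k,j}\|G_k'\partial_jU\|_2^2$. These cancel, since each $G_k'$ is symmetric. The martingale part vanishes because $U\cdot\partial_jG_k(U)=\partial_jq_{G_k}(U)$. Thus the noise preserves the entropy along each path.

\step{Step 2: The balance in $H^{-1}$}
Let $w=U-\tilde U$ be the difference of two solutions. Since $\sum_j\|\partial_jg\|_{-1}^2=\|g-\bar g\|_2^2$, we find
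\[
d\|w\|_{-1}^2\leq\Big(-\int D(U,\tilde U)+2\langle F(U)-F(\tilde U),\K w\rangle\Big)dt+dM .
\]
By Hypothesis \ref{h:cor} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
D(U,\tilde U)=\sum_k\bigg[\int_0^1|G_k'(\tilde U+sw)w|^2ds-\Big|\int_0^1G_k'(\tilde U+sw)w\,ds\Big|^2\bigg]\geq0 .
\end{equation}
The defect vanishes for linear noise, in agreement with the obstruction in \cite{FGP}. It is always $o(|w|^2)$, so it is weaker than any viscosity.

\step{Step 3: The flux term}
The martingale is $dM=2\sum_k\langle G_k(U)-G_k(\tilde U),\K w\rangle\cdot dW_k$. If $F$ is a linear combination of the $G_k$, the flux term only adds a constant drift to the $W_k$. For a general Lipschitz flux, Hypothesis \ref{h:rough} gives $y'\leq C\mu_i^{-1}y+\epsilon_i$ for $y=\E\|w\|_{-1}^2$. If $y(0)=0$, then $y\leq\epsilon_iTe^{CT/\mu_i}$, and this tends to zero.

\section{Existence of viscous solutions}\label{sec:visc}
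In this section $G$ satisfies Hypothesis \ref{h:cor}, except that finitely many $G_k$ may be ridge fluxes whose profile is only Lipschitz and piecewise $C^1$. We still have $D\geq0$, by \eqref{eq:ridge} below, and the chain rule in $H^1_x$ remains valid.

\subsection{A priori estimates}
We will use two standard facts. Let $Z\geq0$ be continuous with $Z\leq A+M$, where $A\geq0$ is adapted and non-decreasing. Then $\E Z_t\leq\E A_t$, by localization and Fatou's lemma. If $A$ is a constant, then also $\PP(\sup_tZ_t\geq\lambda)\leq A/\lambda$, since $A+M$ is a non-negative supermartingale.

\begin{Lem}\label{lem:ito}
Let $w$ be adapted, of mean zero and continuous in $H^{-1}_x$. Suppose that, in the weak sense,
\[
dw=\big(\tfrac12\Delta Y-\Div f\big)dt-\sum_k\nabla g_k\cdot dW_k ,
\]
where $Y,f,g$ are predictable and, almost surely, $w\in L^p_{t,x}$, $Y\in L^{p'}_{t,x}$ and $f,g\in L^2_{t,x}$. Then
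\begin{equation}\label{eq:H-1}
d\|w\|_{-1}^2\leq\big(-\langle Y,w\rangle+\|g\|_2^2+2\langle f,\K w\rangle\big)dt+dM .
\end{equation}
\end{Lem}
\begin{proof}
Let $J$ be convolution with a Fej\'er kernel. The process $Jw$ is finite dimensional, and It\^o's formula gives
\[
d\|Jw\|_{-1}^2=\big(-\langle JY,Jw\rangle+\|Jg-\bar g\|_2^2+2\langle Jf,\K Jw\rangle\big)dt+2\sum_k\langle Jg_k,\K Jw\rangle\cdot dW_k .
\]
The operators $J$ are contractions on each $L^q_x$, and they converge strongly to the identity for $q<\infty$. The drift is dominated by $\|Y\|_{p'}\|w\|_p+\|g\|_2^2+2\|f\|_2\|w\|_{-1}$. The squared norm of the stochastic integrand is dominated by $4\|g\|_2^2\|w\|_{-1}^2$. Both bounds are almost surely integrable in time, so the identity holds without $J$. Finally, $\|g-\bar g\|_2\leq\|g\|_2$.
\end{proof}

\begin{Lem}\label{lem:transl}
Let $U_0\in L^2_x$, and let $U$ be a weak solution of \eqref{eq:SPDE} with $F(U)$ replaced by a predictable $f\in L^2_{\omega,t,x}$. Then for all $z\in\R^d$,
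\[
2\nu\|\delta_zU\|^2_{L^2_{\omega,t,x}}+\E\int_0^T\!\!\int D(U^z,U)\,dt\leq|z|^2\|U_0\|_2^2+2|z|\,\|f\|_{L^2_{\omega,t,x}}\|\delta_zU\|_{L^2_{\omega,t,x}} .
\]
\end{Lem}
\begin{proof}
Apply Lemma \ref{lem:ito} to $w=\delta_zU$. By \eqref{eq:planch}, $\|w_0\|_{-1}\leq|z|\|U_0\|_2$ and
\[
\langle\delta_zf,\K w\rangle=\langle f,\delta_{-z}\K w\rangle\leq|z|\,\|f\|_2\|w\|_2 .
\]
Now take expectations.
\end{proof}

\subsection{The viscous problem}
We recall the theorem of Krylov and Rozovskii \cite{KR}; see \cite[Theorem 4.2.4]{LR}.

\begin{Thm}\label{thm:KR}
Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple with $\mathcal V$ separable and reflexive. Let $\mathcal A$ and $\Sigma$ be progressively measurable maps on $\Omega\times[0,T]\times\mathcal V$, with values in $\mathcal V^*$ and in the Hilbert--Schmidt operators from $\ell^2$ to $\mathcal H$. Suppose that $\mathcal A$ is hemicontinuous and that, for some $p\geq2$ and $c,C>0$,
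\begin{align*}
2\langle\mathcal A(v)-\mathcal A(\tilde v),v-\tilde v\rangle_{\mathcal V^*,\mathcal V}+\|\Sigma(v)-\Sigma(\tilde v)\|_{HS}^2&\leq C\|v-\tilde v\|_{\mathcal H}^2,\\
2\langle\mathcal A(v),v\rangle_{\mathcal V^*,\mathcal V}+\|\Sigma(v)\|_{HS}^2&\leq C(1+\|v\|_{\mathcal H}^2)-c\|v\|_{\mathcal V}^p,\\
\|\mathcal A(v)\|_{\mathcal V^*}&\leq C(1+\|v\|_{\mathcal V}^{p-1}).
\end{align*}
Then for each $v_0\in\mathcal H$, the equation $dv=\mathcal A(v)dt+\Sigma(v)dW$ has a unique adapted solution which is continuous in $\mathcal H$ and belongs to $L^p(\Omega\times[0,T];\mathcal V)$.
\end{Thm}

We apply this to $v=U-\bar U_0$, with $\mathcal V$ and $\mathcal H$ the mean zero subspaces of $L^p_x$ and $H^{-1}_x$. For a flux $f(U)$ we put
\[
\langle\mathcal A(v),\chi\rangle_{\mathcal V^*,\mathcal V}=-\big\langle\nu U+\tfrac12\Psi(U),\chi\big\rangle+\langle f(U),\K\chi\rangle,\qquad\Sigma(v)=\big(-\partial_jG_k(U)\big)_{k,j} .
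\]
The choice $\chi=-\Delta\varphi$ recovers Definition \ref{def:weak}. With $w=U-\tilde U$, the left hand sides of the first two conditions are bounded, respectively, by
\begin{equation}\label{eq:KRcheck}
\begin{aligned}
&-2\nu\|w\|_2^2-\int D(U,\tilde U)+2\langle f(U)-f(\tilde U),\K w\rangle,\\
&-2\nu\|v\|_2^2-\int D(U,\bar U_0)+2\langle f(U),\K v\rangle .
\end{aligned}
\end{equation}
Suppose that $|G'(U)|\leq C(1+|U|)^{p/2-1}$ and that $f$ is Lipschitz on $L^2_x$. Then $|\Psi(U)|\leq C(1+|U|)^{p-1}$, which gives the third condition. Hemicontinuity follows by dominated convergence.

\begin{Prop}\label{prop:visc}
Let $\nu>0$ and $U_0\in L^2_x$, and let $G$ be globally Lipschitz on $\R^n$. Let $f:\Omega\times[0,T]\times L^2_x\to L^2_x$ be predictable and uniformly Lipschitz, with $\|f(0)\|_2$ bounded. Then \eqref{eq:SPDE} with flux $f(U)$ has a weak solution $U\in L^2(\Omega\times[0,T];H^1_x)$. Moreover:
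\begin{enumerate}
\item[(a)] If $f(U)=F(U)$, where each $F^j\in C^1$ has symmetric Jacobian, then in the weak sense
\[
d\eta(U)+\sum_j\partial_jq_{F^j}(U)\,dt+\sum_k\nabla q_{G_k}(U)\cdot dW_k=\Big[\Delta\big(\nu\eta+\tfrac12q_\Psi\big)(U)-\nu|\nabla U|^2\Big]dt .
\]
In particular, $\|U_t\|_2^2+2\nu\int_0^t\|\nabla U\|_2^2\,ds=\|U_0\|_2^2$.
\item[(b)] Suppose that each $G_k$ is a ridge flux along a coordinate axis. Then for each component $U^a$, each $c\in\R$ and each convex $S$ with Lipschitz derivative,
\[
\int S(U^a_t-ct)\leq\int S(U^a_0)-\int_0^t\big\langle\Div f^a(U)+c,\,S'(U^a_s-cs)\big\rangle ds .
\]
\end{enumerate}
\end{Prop}
\begin{proof}
In \eqref{eq:KRcheck} we have $D\geq0$, and Young's inequality absorbs the flux terms into the viscous ones. So Theorem \ref{thm:KR} applies with $p=2$. Lemma \ref{lem:transl} then gives $\|\delta_zU\|_{L^2_{\omega,t,x}}\leq C_\nu|z|$. Hence $\nabla U$, $\nabla G(U)$ and $\nabla\Psi(U)$ belong to $L^2_{\omega,t,x}$.

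Thus \eqref{eq:ito} holds in the triple $H^1_x\subset L^2_x\subset H^{-1}_x$. It follows that $U$ is continuous in $L^2_x$ \cite[Theorem 4.2.5]{LR}. By spatial mollification, It\^o's formula holds for $\int\varphi S(U)$ whenever $\varphi$ is smooth and $S\in C^2$ has bounded second derivatives.

For (a), take $S=\eta$. We have
\[
U\cdot\Delta\Psi(U)=\Delta q_\Psi(U)-\sum_{k,j}|G_k'(U)\partial_jU|^2,
\]
and the last sum cancels the quadratic variation. The other terms follow from the chain rule.

For (b), we may assume $S\in C^2$ by mollification. Let $b_k$ be the derivatives of the profiles acting on $U^a$. The corrector and the quadratic variation contribute $\mp\frac12\int S''\sum_kb_k(U^a)^2|\nabla U^a|^2$, so they cancel. The stochastic integrands $\int S'(U^a-cs)b_k(U^a)\partial_jU^a$ vanish, as integrals of derivatives. The viscous term is non-positive.
\end{proof}

\begin{Rem}\label{rem:strat}
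Suppose in addition that $G\in C^2$ has bounded second derivatives. Then $\langle G_k(U),\partial_j\varphi\rangle$ is a semimartingale, and its covariation with $W_k^j$ is $-\int_0^t\langle(G_k')^2\partial_jU,\partial_j\varphi\rangle ds$. The sum over $k,j$ is $\int_0^t\langle\Psi(U),\Delta\varphi\rangle ds$. The viscous solutions thus satisfy \eqref{eq:SPDE} with true Stratonovich integrals.
\end{Rem}

\section{Existence and uniqueness for symmetric systems}\label{sec:sym}
\begin{proof}[Proof of Theorem \ref{thm:sym}]
We take the noise flux of Lemma \ref{lem:span}. After absorbing $\sigma$ into $G$, we have
\[
F^j(U)=c^j+A^jU+\sum_kh_k^jG_k(U),\qquad|h|^2=\sum_{k,j}|h_k^j|^2\leq2C/\sigma^2,
\]
with constant vectors $c^j$ and constant symmetric matrices $A^j$.

\step{Step 1: Change of measure}
Set $\tilde W_k^j(t)=W_k^j(t)+h_k^jt$. By the Cameron--Martin theorem, these are independent $(\mathcal F_t)$-Brownian motions under the equivalent measure $d\Q=\exp(-h\cdot W_T-|h|^2T/2)\,d\PP$. Stochastic integrals and the conditions of Definition \ref{def:weak} are unchanged by an equivalent change of measure. Therefore $U$ solves \eqref{eq:SPDE} under $\PP$ if and only if, under $\Q$, it is a weak solution of
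\begin{equation}\label{eq:shifted}
dU+\sum_jA^j\partial_jU\,dt+\sum_k\nabla G_k(U)\cdot d\tilde W_k=\Delta\big(\nu U+\tfrac12\Psi(U)\big)dt .
\end{equation}
For $\mathcal F_t$-measurable $X\geq0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:PQ}
\E X\leq e^{|h|^2t/2}\,(\E_\Q X^2)^{1/2} .
\end{equation}

\step{Step 2: Existence, uniqueness and stability}
The operator $\sum_jA^j\partial_j$ is antisymmetric in $H^{-1}_x$. For \eqref{eq:shifted}, the flux terms in \eqref{eq:H-1} and \eqref{eq:KRcheck} therefore vanish. Hypothesis \ref{h:nd} gives $\int D(U,\bar U_0)\geq c_1(\|v\|_p^p-1)$. Theorem \ref{thm:KR}, applied under $\Q$, now yields a weak solution for every $\nu\geq0$.

Weak solutions conserve their mean. If $U$ and $\tilde U$ are two of them with the same mean, Lemma \ref{lem:ito} gives
\begin{equation}\label{eq:contr}
\E_\Q\|U_t-\tilde U_t\|_{-1}^2+\E_\Q\int_0^t\!\!\int D(U,\tilde U)\,ds\leq\|U_0-\tilde U_0\|_{-1}^2 .
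\end{equation}
This proves uniqueness. Together with \eqref{eq:PQ}, it proves (i).

\step{Step 3: The vanishing viscosity limit}
Translates of solutions are solutions. Apply \eqref{eq:contr} to $U$ and $U^z$ with $z=\epsilon e_j$, divide by $\epsilon^2$, and sum over $j$. As $\epsilon\to0$, Fatou's lemma on the Fourier side gives $\E_\Q\|U_t\|_2^2\leq\|U_0\|_2^2$.

Now apply Lemma \ref{lem:ito} to $w=U^\nu-U$, with $Y=\Psi(U^\nu)-\Psi(U)+2\nu U^\nu$. Since
\[
-2\nu\langle U^\nu,w\rangle=-2\nu\|w\|_2^2-2\nu\langle U,w\rangle\leq\nu\|U\|_2^2,
\]
we obtain
\[
\E_\Q\|U^\nu_t-U_t\|_{-1}^2+\E_\Q\int_0^t\!\!\int D(U^\nu,U)\,ds\leq\nu t\,\|U_0\|_2^2 .
\]
The rate in (ii) follows from \eqref{eq:PQ}. By Hypothesis \ref{h:nd}, $\limsup_{\nu\to0}\E_\Q\|U^\nu-U\|_{L^p_{t,x}}^p\leq\epsilon T$ for every $\epsilon>0$. Convergence in probability is the same for $\PP$ and $\Q$, so (ii) is proved.

\step{Step 4: The entropy inequality}
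In case (iii), $F$ and $G$ are globally Lipschitz. By uniqueness, $U^\nu$ is the solution given by Proposition \ref{prop:visc}, so $\|U^\nu_t\|_2\leq\|U_0\|_2$. By (ii), the same bound holds for $U_t$ at all rational times. It holds at all times by continuity in $H^{-1}_x$.

Each of the functions $q=\eta,\ q_{F^j},\ q_\Psi$ and $(q_{G_k})_k$ satisfies $|q(U)-q(V)|\leq C(|U|+|V|)|U-V|$. Hence $q(U^\nu)\to q(U)$ in $L^2_t(L^1_x)$ in probability. We test Proposition \ref{prop:visc}(a) with $\varphi\geq0$, discard the signed term $\nu|\nabla U^\nu|^2\varphi$, and pass to the limit. This gives \eqref{eq:entropy}.
\end{proof}

\begin{Rem}
In case (iii), the solution stays close to the classical one for as long as the latter exists. Let $V$ be a $C^2$ solution of \eqref{eq:det} on $[0,T]$ with datum $U_0$. We have $\|U_t\|_2\leq\|U_0\|_2=\|V_t\|_2$. Testing the equation for $U$ with $V$ therefore gives
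\[
\tfrac12\E\|U_t-V_t\|_2^2\leq-\E\int_0^t\Big[\big\langle F(U)-F(V)-F'(V)(U-V),\nabla V\big\rangle+\tfrac12\langle\Psi(U),\Delta V\rangle\Big]ds .
\]
Here $F''$ is bounded and $\Psi$ carries a factor $\sigma^2$. Gronwall's inequality yields $\E\|U_t-V_t\|_2^2\leq C\sigma^2$.
\end{Rem}

\section{Existence and uniqueness for general systems}\label{sec:gen}
\subsection{A stability estimate}
The next lemma allows an unbounded Lipschitz constant, as will be needed for gas dynamics.

\begin{Lem}\label{lem:stab}
Let $\mu_i,\epsilon_i$ be as in Hypothesis \ref{h:rough}. Let $w$ be as in Lemma \ref{lem:ito}, with $w_0=0$, and put $y=\|w\|_{-1}^2$. Suppose that for some predictable $L(t,x)\geq0$ and $e(t)\geq0$, and for all $i$,
\begin{equation}\label{eq:stabhyp}
dy\leq\Big(-\mu_i\|w\|_2^2+\epsilon_i+2\int L|w||\K w|+e\Big)dt+dM .
\end{equation}
Then for all $R,\delta>0$ there is $\gamma>0$, depending only on $R,\delta,T,d$ and $(\mu_i,\epsilon_i)$, such that
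\[
\PP\Big(\sup_ty_t+\|w\|^2_{L^2_{t,x}}>\delta\Big)\leq\delta+\PP\Big(\|L\|_{L^{d+2}_{t,x}}^{d+2}\geq R\Big)+\PP\Big(\int_0^Te\,dt\geq\gamma\Big).
\]
\end{Lem}
\begin{proof}
Put $q=d+2$. We use H\"older's inequality, the embedding $H^{d/q}_x\subset L_x^{2q/(q-2)}$, interpolation and Young's inequality to get
\[
2\int L|w||\K w|\leq C\|L\|_q\|w\|_2^{1+d/q}\|w\|_{-1}^{1-d/q}\leq\frac{\mu_i}2\|w\|_2^2+C_d\,\mu_i^{-d-1}\|L\|_q^q\,y .
\]
Let $\tau\leq T$ be the first time at which $\int_0^t\|L\|_q^q\,ds$ reaches $R$ or $\int_0^te\,ds$ reaches $\gamma$. Set
\[
\Lambda_t=C_d\,\mu_i^{-d-1}\int_0^t\|L\|_q^q\,ds,\qquad Z_t=e^{-\Lambda_t}y_t+\frac{\mu_i}2\int_0^te^{-\Lambda_s}\|w\|_2^2\,ds .
\]
Then $0\leq Z_{t\wedge\tau}\leq\gamma+\epsilon_iT+M_t$. The maximal inequality gives
\[
\PP\Big(\sup_{t\leq\tau}y_t+\int_0^\tau\|w\|_2^2\,dt>\delta\Big)\leq\frac{3}{\delta\mu_i}\exp\big(C_dR\,\mu_i^{-d-1}\big)(\gamma+\epsilon_iT).
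\]
Since $\mu_i^{-d-1}=o(\log(1/\epsilon_i))$, we can fix $i$ so that the term containing $\epsilon_i$ is at most $\delta/2$. We then choose $\gamma$ so that the other term is at most $\delta/2$.
\end{proof}

\subsection{The vanishing viscosity limit}
\begin{proof}[Proof of Theorem \ref{thm:lip}]
By Lemma \ref{lem:ito} and Hypothesis \ref{h:rough}, the difference of two weak solutions with the same datum satisfies \eqref{eq:stabhyp} with $L$ constant and $e=0$. Lemma \ref{lem:stab} shows that it vanishes. This applies to every $\nu\geq0$.

Let $U^\nu$ be given by Proposition \ref{prop:visc}. For $v=U^\nu-\bar U_0$, Lemma \ref{lem:ito} gives
\[
d\|v\|_{-1}^2\leq\big(-\mu_1\|v\|_2^2+\epsilon_1+C(1+\|v\|_2)\|v\|_{-1}\big)dt+dM .
\]
By the inequalities of Young and Gronwall, $U^\nu$ is bounded in $L^2_{\omega,t,x}$ uniformly in $\nu$.

The difference $w=U^\nu-U^{\nu'}$ satisfies \eqref{eq:stabhyp} with $L$ constant and $e=2\|\nu U^\nu-\nu'U^{\nu'}\|_2\|w\|_2$. We have $\E\int_0^Te\,dt\to0$ as $\nu,\nu'\to0$. By Lemma \ref{lem:stab}, $U^\nu$ is Cauchy in probability in $C_t(H^{-1}_x)\cap L^2_{t,x}$. Since $F$, $G$ and $\Psi$ are Lipschitz, the limit is a weak solution.
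\end{proof}

\section{Existence and uniqueness for gas dynamics}\label{sec:euler}
We write $U=(\rho,m)$ and $\OO=(0,\infty)\times\R^d$. The flux of \eqref{eq:euler} satisfies
\begin{equation}\label{eq:Fgrowth}
|F(U)|+|F'(U)|\leq C(|U|+1/\rho)^\theta .
\end{equation}
The right hand side is convex, so it also controls difference quotients of $F$. The noise consists of ridge fluxes along the axes. Its defect is the sum of three non-negative terms,
\[
D(U,\tilde U)=D_0(\rho,\tilde\rho)+D_1(U,\tilde U)+D_2(U,\tilde U),
\]
which come from $B_0$, from $B_1$ and from \eqref{eq:lac}. The terms $D_1$ and $D_2$ are defined for all states in $\R^{d+1}$. The contribution of $B_0$ to $\Psi$ is $\psi_0(\rho)=-c\,\rho^{1-p}$ with $c>0$. In this section, constants may depend on $\sigma,p,P,T,d$ and $U_0$, but not on the index $N$ introduced below.

\subsection{A priori estimates}
Take $N$ so large that $U_0$ has values in the box $\OO_N=[1/N,N]\times[-N,N]^d$. Given $U\in\R^{d+1}$, let $V$ be its projection onto $\OO_N$, and put
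\[
r=\max\{\rho,1/N\},\qquad\zeta=|U-V| .
\]
Let $J_N$ be a standard mollifier at scale $1/N$. The approximate problem is \eqref{eq:sEuler} with viscosity $1/N$, with flux $J_NF(V)$, and with $B_0(\rho)$ replaced by $B_0(r)$. Accordingly, $\psi_0(\rho)$ is replaced by $\psi_0(r)$. Both $\psi_0(r)$ and $\rho-r$ are non-decreasing in $\rho$. Hence the defect of the approximate noise satisfies
\begin{equation}\label{eq:DN}
D^N(U,\tilde U)\geq D_0(r,\tilde r)+D_1(U,\tilde U)+D_2(U,\tilde U).
\end{equation}

\begin{Lem}\label{lem:approx}
The approximate problem has a bounded weak solution $U_N$ which satisfies the inequality of Proposition \ref{prop:visc}(b).
\end{Lem}
\begin{proof}
The map $U\mapsto J_NF(V)$ is Lipschitz on $L^2_x$, and $|\Div J_NF(V)|\leq c_N$ for a constant $c_N$. Put $R=\|U_0\|_\infty+c_NT$, and replace $B_1$ outside $[-R,R]$ by its affine $C^1$ extension. Proposition \ref{prop:visc} gives a solution of the modified problem. Apply part (b) with $c=\pm c_N$ and $S(s)=(\pm s-\|U_0\|_\infty)_+^2$. This shows that every component stays in $[-R,R]$, so the modification of $B_1$ has no effect.
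\end{proof}

\begin{Lem}\label{lem:bounds}
The solutions $U=U_N$ satisfy
\begin{equation}\label{eq:b1}
\E\int_0^T\!\!\int\big(|U|^p+r^{1-p}\big)dt\leq C .
\end{equation}
Moreover, $\int_0^T\!\int r^{-p-1}dt$ is bounded in probability, uniformly in $N$.
\end{Lem}

The bound \eqref{eq:b1} controls $\psi_0(r)$ only in $L^1$. The second statement is needed to rule out a concentration of the corrector at vacuum.

\begin{proof}
\step{Step 1: Comparison with the mean}
By Lemma \ref{lem:powers} and \eqref{eq:DN}, we have $D^N(U,\bar U_0)\geq2c(|U|^p+r^{1-p})-C$. Since $2\theta<p-1$, \eqref{eq:Fgrowth} gives $|F(V)|^2\leq c(|U|^p+r^{1-p})+C$. For $y=\|U-\bar U_0\|_{-1}^2$, Lemma \ref{lem:ito} therefore yields
\[
dy\leq\Big(-c\int\big(|U|^p+r^{1-p}\big)+C+y\Big)dt+dM .
\]
Multiplying by $e^{-t}$ and taking expectations proves \eqref{eq:b1}. In particular, $F(V)$ is bounded in $L^2_{\omega,t,x}$.

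\step{Step 2: Spatial regularity}
Let $0<|z|\leq1$ and $X=\|\delta_zU\|_{L^2_{\omega,t,x}}$. By Lemma \ref{lem:transl} and \eqref{eq:DN},
\[
\E\int_0^T\!\!\int\big[D_0(r^z,r)+D_2(U^z,U)\big]dt\leq C|z|^2+C|z|X .
\]
We use \eqref{eq:Dlac} with the least $K\geq2$ such that $2^{-K}\leq|z|$. This gives $X^2\leq C\log(K+1)(|z|^2+|z|X)$. Since $\log(K+1)\leq C|z|^{-1/4}$, we obtain
\begin{equation}\label{eq:b2}
\|\delta_zU\|_{L^2_{\omega,t,x}}\leq C|z|^{3/4},\qquad\E\int_0^T\!\!\int D_0(r^z,r)\,dt\leq C|z|^{7/4} .
\end{equation}

\step{Step 3: A bound uniform in time}
Let $\beta=3(d+1)$ and $S(\rho)=r^{-\beta}/\beta+N^{\beta+1}(r-\rho)$. This function is convex, its derivative $-r^{-\beta-1}$ is Lipschitz, and $S\geq r^{-\beta}/\beta$. Let $\hat m$ be the momentum component of $V$. Proposition \ref{prop:visc}(b) gives
\[
\sup_t\int r_t^{-\beta}\leq C+C\int_0^T\big|\langle\Div J_N\hat m,r^{-\beta-1}\rangle\big|dt\leq C+C\int_0^T\|\hat m\|_{\dot H^{1/2}}\|r^{-\beta-1}\|_{\dot H^{1/2}}\,dt .
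\]
We have the pointwise bounds
\[
|\delta_z\hat m|\leq|\delta_zU|,\qquad|\delta_z(r^{-\beta-1})|\leq C|\delta_zU|^{5/6}\big(1+1/r+1/r^z\big)^{\beta+2} .
\]
Since $12(\beta+2)=36d+60\leq p-1$, the last factor is bounded in $L^{12}_{\omega,t,x}$. By H\"older's inequality and \eqref{eq:b2}, both differences are $O(|z|^{5/8})$ in $L^2_{\omega,t,x}$. Now
\[
\|f\|_{\dot H^{1/2}}^2\leq C\int_{|z|\leq1}\|\delta_zf\|_2^2\,|z|^{-d-1}dz,
\]
and $5/8>1/2$. Hence
\begin{equation}\label{eq:b3}
\E\sup_t\int r_t^{-\beta}\leq C .
\end{equation}

\step{Step 4: Higher integrability}
Let $\Gamma=r^{(2-p)/4}$. By \eqref{eq:b1}, $\Gamma$ is bounded in $L^4_{\omega,t,x}$. By Lemma \ref{lem:powers} and \eqref{eq:b2}, $\E\int_0^T\|\delta_z\Gamma\|_4^4\,dt\leq C|z|^{7/4}$. Thus $\Gamma$ is bounded in $L^4(\Omega\times[0,T];W^{1/4,4}_x)$. Since $W^{1/4,4}_x\subset L_x^{4(d+1)/d}$, we get
\[
\E\int_0^T\|r^{2-p}\|_{(d+1)/d}\,dt\leq C .
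\]
By H\"older's inequality,
\[
\int_0^T\!\!\int r^{-p-1}dt\leq\sup_t\|r_t^{-3}\|_{d+1}\int_0^T\|r^{2-p}\|_{(d+1)/d}\,dt .
\]
In view of \eqref{eq:b3}, both factors are bounded in probability.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem \ref{thm:euler}]
By Lemma \ref{lem:rough}, $D_2$ satisfies the inequality in Hypothesis \ref{h:rough}.

\step{Step 1: Uniqueness}
Let $U$ and $\tilde U$ be weak solutions with the same datum. By Lemma \ref{lem:ito} and \eqref{eq:Fgrowth}, their difference satisfies \eqref{eq:stabhyp} with $e=0$ and
\[
L=C\big(|U|+|\tilde U|+1/\rho+1/\tilde\rho\big)^\theta .
\]
Since $(d+2)\theta\leq p$, we have $L\in L^{d+2}_{t,x}$ almost surely. Letting $R\to\infty$ and $\delta\to0$ in Lemma \ref{lem:stab} gives $U=\tilde U$.

\step{Step 2: The approximations are Cauchy}
Let $N\leq N'$, and write $U=U_N$, $\tilde U=U_{N'}$ and $w=U-\tilde U$. Tildes mark the quantities built from $\tilde U$ and $N'$. Put
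\[
L=C\big(1+|U|+|\tilde U|+1/r+1/\tilde r\big)^\theta .
\]
By \eqref{eq:b1} and the choice of $p$, $L$ is bounded in $L^{d+4}_{\omega,t,x}$. We apply Lemma \ref{lem:ito} to $w$ and estimate each contribution.

The untruncated parts of the noise give $-\int(D_1+D_2)(U,\tilde U)$. The part coming from $B_0$ gives
\[
-\int D_0(r,\tilde r)-\int\big(\psi_0(r)-\psi_0(\tilde r)\big)\big((\rho-r)-(\tilde\rho-\tilde r)\big)\leq C\int\big(r^{1-p}+\tilde r^{1-p}\big)(\zeta+\tilde\zeta).
\]
The viscous terms give at most $CN^{-1}\|L\|_2\|w\|_2$. Removing the mollifiers from the flux costs the same amount, because $\|(1-J_N)\K w\|_2\leq CN^{-1}\|w\|_2$. Finally, $|F(V)-F(\tilde V)|\leq L(|w|+\zeta+\tilde\zeta)$. Altogether, \eqref{eq:stabhyp} holds with
\[
e=C\int\big(r^{1-p}+\tilde r^{1-p}\big)(\zeta+\tilde\zeta)+C\big\|L(\zeta+\tilde\zeta+1/N)\big\|_2\|w\|_2 .
\]

We have $\zeta\leq1+|U|$, and $\zeta=0$ unless $|U|>N$ or $r=1/N$. By \eqref{eq:b1}, this exceptional set has measure $O(N^{1-p})$ in $\Omega\times[0,T]\times\T^d$. Hence $\zeta,\tilde\zeta\to0$ in $L^s_{\omega,t,x}$ for every $s<p$. In the first term of $e$ we use H\"older's inequality in $(t,x)$ with exponents $\frac{p+1}{p-1}$ and $\frac{p+1}2$, together with Lemma \ref{lem:bounds}. In the second we use the exponents $4,4,2$. It follows that $\int_0^Te\,dt\to0$ in probability as $N\to\infty$, uniformly in $N'\geq N$.

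By Lemma \ref{lem:stab}, $U_N$ converges in probability in $C_t(H^{-1}_x)\cap L^2_{t,x}$. We now write $U=(\rho,m)$ for the limit, which is adapted.

\step{Step 3: Identification}
Along a subsequence, $U_N\to U$ and $r_N\to\max\{\rho,0\}$ a.e. By Fatou's lemma and Lemma \ref{lem:bounds}, almost surely $\rho>0$ a.e., $U\in L^p_{t,x}$ and $1/\rho\in L^{p+1}_{t,x}$. So the first condition of Definition \ref{def:weak} holds.

The approximate correctors converge a.e.\ to $\Psi(U)$ and are bounded in probability in $L^{p'}_{t,x}$. They therefore converge in $L^1_{t,x}$ in probability. In the same way, $J_NF(V_N)\to F(U)$. Thus all terms of the weak formulation other than the stochastic integral converge in probability. By the equation, the stochastic integral converges in probability as well.

To identify its limit, note that the approximate noise fluxes converge a.e.\ to $G(U)$. They are bounded in $L^2_{\omega,t,x}$ by \eqref{eq:b1}, so they converge weakly in that space. The stochastic integral is a bounded linear map into $L^2(\Omega)$. Hence the stochastic integrals converge weakly to the one associated with $G(U)$. The weak limit and the limit in probability coincide, so $U$ is a weak solution.
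\end{proof}

\section{Appendix}
If two families of noise fluxes are joined and driven by independent Brownian motions, then their correctors add, and so do their defects.

Consider a ridge flux $G(U)=B(\omega\cdot U)\omega$ with $|\omega|=1$ and $b=B'$. Its Jacobian is $b(\omega\cdot U)\,\omega\otimes\omega$. Hypothesis \ref{h:cor} therefore holds with $\Psi(U)=\psi(\omega\cdot U)\omega$, where $\psi'=b^2$. The defect is $D_B(\omega\cdot U,\omega\cdot V)$, where $D_B$ is symmetric and, for $r<s$,
\begin{equation}\label{eq:ridge}
D_B(r,s)=(s-r)\int_r^sb^2-\Big(\int_r^sb\Big)^2=(s-r)\min_{c\in\R}\int_r^s(b-c)^2 .
\end{equation}

\begin{Lem}\label{lem:powers}
\begin{enumerate}
\item[(a)] If $B(r)=r^l$ for an integer $l\geq2$, then $D_B(r,s)\geq c|r-s|^{2l}$.
\item[(b)] If $B(r)=r^{1-p/2}$ on $(0,\infty)$ with $p>2$, then $D_B(r,s)\geq c\,|r^{(2-p)/4}-s^{(2-p)/4}|^4$. For fixed $s>0$ we also have $D_B(r,s)\geq c_sr^{1-p}-C_s$.
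\end{enumerate}
\end{Lem}
\begin{proof}
(a) Rescale $[r,s]$ to $[0,1]$ in \eqref{eq:ridge}. The claim follows because $t^{l-1}$ has positive distance in $L^2(0,1)$ from the polynomials of lower degree.

(b) Both sides of the first inequality are symmetric and homogeneous of degree $2-p$. We may thus take $r=1<s$. Their ratio is continuous and positive. It has a positive limit as $s\to1$, since $D_B\sim b'(1)^2(s-1)^4/12$. It tends to infinity as $s\to\infty$. This proves the first inequality.

For $r\leq s/2$, \eqref{eq:ridge} gives $D_B(r,s)\geq c_s'r^{1-p}-r^{2-p}-C'_s$, which implies the second inequality. For $r>s/2$ the second inequality is trivial.
\end{proof}

\begin{Lem}\label{lem:span}
Let $\phi^j$ be as in Theorem \ref{thm:sym}. There is $G\in C^\infty(\R^n;\ell^2(\R^n))$ satisfying Hypotheses \ref{h:cor} and \ref{h:nd} such that
\[
\nabla\phi^j(U)=c^j+A^jU+\sum_kh^j_kG_k(U),
\]
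with $A^j$ symmetric and $h^j\in\ell^2$. If the polynomial parts have degree at most two, one can take $p=2$. If the $\phi^j$ are polynomials, one can take finitely many polynomial $G_k$, depending only on $n$ and the degree.
\end{Lem}
\begin{proof}
The terms of degree at most two produce $c^j+A^jU$.

\step{Step 1: The polynomial parts}
Let their degree be at most $l+1$, where $l\geq2$. By polarization, there is a finite set of unit vectors $\omega$, containing the coordinate vectors, such that the powers $(\omega\cdot U)^{i+1}$ span the homogeneous polynomials of degree $i+1$ for each $2\leq i\leq l$. Take the ridge fluxes $(\omega\cdot U)^i\omega$ for all these $\omega$ and $i$. They span the gradients of those polynomials. By Lemma \ref{lem:powers}(a), they satisfy Hypothesis \ref{h:nd} with $p=2l$.

\step{Step 2: The Schwartz parts}
Write them as $\int_{\R^n}s^j(\xi)e^{\mathrm{i}\xi\cdot U}d\xi$, and put $a(\xi)=e^{-|\xi|^2}+\sum_j|s^j(\xi)|^{1/2}$. Regard $L^2(\R^n;\mathbb C)$ as a real Hilbert space, with scalar product $(f,g)=\operatorname{Re}\int_{\R^n}fg^*d\xi$ and orthonormal basis $(f_k)$. Define
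\[
\Phi(U)(\xi)=a(\xi)e^{\mathrm{i}\xi\cdot U},\qquad G_k(U)=\nabla_U\big(\Phi(U),f_k\big).
\]
Since $a$ decays rapidly, $G$ is smooth with bounded derivatives. By Parseval's identity,
\[
\sum_k(G_k')^2=\int_{\R^n}a^2|\xi|^2\,\xi\otimes\xi\,d\xi .
\]
This matrix is constant, so Hypothesis \ref{h:cor} holds with $\Psi$ linear. With $w=U-V$,
\[
D(U,V)=\int_{\R^n}a^2|\xi|^2\Big[(\xi\cdot w)^2-|e^{\mathrm{i}\xi\cdot w}-1|^2\Big]d\xi\geq c\min\{|w|^2,|w|^4\}.
\]
Here we used $t^2-|e^{\mathrm{i}t}-1|^2\geq c\min\{t^2,t^4\}$, and kept only those $\xi$ with $|\xi|\leq1$ and $|\xi\cdot w|\geq|w|/2$. This gives Hypothesis \ref{h:nd} with $p=2$.

The function $h^j=(s^j)^*/a$ is square integrable, since $|h^j|\leq|s^j|^{1/2}$. The Schwartz part of $\phi^j$ equals $(\Phi(U),h^j)$, so its gradient is $\sum_k(h^j,f_k)G_k$.

If both families are needed, their union satisfies Hypothesis \ref{h:nd} with $p=2l$.
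\end{proof}

\begin{Lem}\label{lem:rough}
\begin{enumerate}
\item[(a)] The ridge fluxes with profiles \eqref{eq:lac}, taken along all $n$ axes, form a globally Lipschitz noise flux which satisfies Hypotheses \ref{h:cor} and \ref{h:rough}. More precisely,
\begin{equation}\label{eq:Dlac}
D(U,V)\geq\frac{|U-V|^2-4^{1-K}n}{\log(K+1)}\qquad\text{for all integers }K\geq2 .
\end{equation}
\item[(b)] Let $n=1$. In the space of bounded, uniformly continuous functions $b$ on $\R$, with the supremum norm, those whose primitive $B$ satisfies Hypothesis \ref{h:rough} form a residual set.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Since $\sum_k\alpha_k^2<\infty$, the flux is $C^1$ with bounded derivative. For a component $w_a$ of $U-V$, the pair $(B_{2k},B_{2k+1})$ contributes
\[
\alpha_k^2\big(w_a^2-4^{-k}|e^{\mathrm{i}2^kw_a}-1|^2\big)\geq0
\]
to the defect. We discard the terms with $k<K$ and use $\sum_{k\geq K}\alpha_k^2=1/\log(K+1)$. This gives \eqref{eq:Dlac}. Hypothesis \ref{h:rough} follows with $\mu_K=1/\log(K+1)$ and $\epsilon_K=4^{1-K}n$.

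(b) Let $s_b(\kappa)$ be the infimum of the standard deviation of $b$ over all intervals of length $\kappa$. Put $\mu_b(\kappa)=\min\{1,s_b(\kappa)^2/2\}$. An interval of length $\lambda\geq\kappa$ contains at least $\lambda/(2\kappa)$ non-overlapping intervals of length $\kappa$. So \eqref{eq:ridge} gives
\[
D_B(r,s)\geq\mu_b(\kappa)|r-s|^2-\kappa^2\qquad\text{for all }r,s .
\]
Hypothesis \ref{h:rough} therefore holds on the intersection of the sets
\[
\mathcal U_i=\big\{b:\ \mu_b(\kappa)^{d+1}\log(1/\kappa^2)>i\ \text{ for some }\kappa>0\big\},\qquad i\geq1 .
\]
Each $\mathcal U_i$ is open, because $s_b(\kappa)$ is $1$-Lipschitz in $b$. To see that it is dense, fix $b$ and $\delta>0$, and let $\tilde b(r)=b(r)+\delta\cos(2\pi r/\kappa)$. By uniform continuity, $s_{\tilde b}(\kappa)\geq\delta/\sqrt2-o(1)$ as $\kappa\to0$. Hence $\tilde b\in\mathcal U_i$ for small $\kappa$.
\end{proof}

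\end{document}
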